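\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Sigma Model Critical Phenomena Without Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical solution of the nonlinear sigma model is the first excited
member of a family of self-similar solutions. Here I study the nonspherical
perturbations of every excited member. I prove that no growing or neutral
mode has angular number $\ell\ge2$, and that the only such modes of odd parity
are rotations. Among even dipoles, nothing else grows as fast as a translation,
and for all but finitely many members the only growing or neutral
ones come from symmetries. For the critical solution, invariance under
$x\to-x$ is therefore enough to exclude every nonspherical growing mode.
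\end{abstract}

\section{Introduction}

The nonlinear sigma model shows that critical behavior of the kind found by
Choptuik~\cite{choptuik} does not need gravity. Evolutions tuned to the
threshold between dispersal and singularity formation approach one
self-similar solution, $\chi_1$~\cite{lhi,bct}. As described by
Liebling~\cite{liebling}, it belongs to a family $\chi_n$ whose $n$th member
appears to have $n$ unstable spherical modes. This count explains the
universality of $\chi_1$ only if no further modes grow once spherical
symmetry is dropped.

In this paper I address the nonspherical modes, with no numerical input.
Section~\ref{sec:model} reviews what is known, states the result, and derives
bounds on the solutions. Section~\ref{sec:proof} gives the proof, one angular
sector at a time. The result is complete for all large $n$. For the remaining
$n$, including $n=1$, a bounded range of growth rates in one dipole sector
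stays open. I return to that gap in the last section.

\section{Sigma Model Critical Phenomena}
\label{sec:model}

\subsection{The Self-Similar Solutions and Their Modes}

The field $\Phi$ maps $3+1$ Minkowski space, with signature $(-+++)$, to the
unit sphere $S^3\subset\mathbb R^4$. It obeys
\begin{equation}
\partial^\mu\partial_\mu\Phi+(\partial^\mu\Phi\cdot\partial_\mu\Phi)\,\Phi=0 .
\label{eq:wm}
\end{equation}
The hedgehog ansatz is $\Phi=(\sin\chi\;\omega,\cos\chi)$ with $\omega=x/r$.
A self-similar solution collapsing at $t=0$ depends only on $z=-r/t$. I work
with $y=1/z$, so the past light cone is at $y=1$ and the center is at
$y=\infty$. With a prime for $d/dy$,
\begin{equation}
(y^2-1)\chi''=\sin2\chi,\qquad \chi(1)=\pi/2,\qquad \chi(\infty)=0 .
\label{eq:ode}
\end{equation}
The excited solutions were found numerically in~\cite{ab}.
Bizo\'n~\cite{bizon} proved that for each $n\ge0$ there is a solution
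$\chi_n$ which is smooth in $z\in[0,1]$, has $d\chi/dz\neq0$ at $z=0$, and
crosses $\pi/2$ exactly $n$ times in $1<y<\infty$. Below, $\chi_n$ is any
solution with these properties.

A {\em mode} is a nonzero complex solution of the linearization of
Eq.~(\ref{eq:wm}), tangent to $S^3$, of the form
\begin{equation}
\phi=|t|^{-\lambda}\,V(x/|t|),\qquad V\text{ smooth on the closed unit ball}.
\end{equation}
It grows if $\Re\lambda>0$ and is neutral if $\Re\lambda=0$. Modes separate
according to an angular number $\ell$ and a parity, even (polar) or odd
(axial). Symmetries supply twelve modes with $\ell=1$. Three spatial
translations have $\lambda=1$, while three boosts and six rotations of $S^3$
have $\lambda=0$.

For the ground state $\chi_0=2\arctan z$ the picture is complete. Mode
stability was proved in spherical symmetry by Costin, Donninger and
Xia~\cite{cdx} and without symmetry by Weissenbacher, Koch and
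Donninger~\cite{wkd}. Donninger and Moscatelli~\cite{dm} extended it to higher
dimensions and proved nonlinear stability. These proofs use the closed form
of $\chi_0$, and no closed form is known for $n\ge1$.

For the excited solutions, Bizo\'n showed that there are exactly $n$ spherical
modes with $\Re\lambda>1$~\cite{bizon,da}. Away from spherical symmetry,
Liebling~\cite{liebling3d} evolved the truncated equation
\begin{equation}
\partial^\mu\partial_\mu\chi=\frac{\sin2\chi}{r^2},\qquad \chi=\chi(t,x).
\label{eq:trunc}
\end{equation}
He again found $\chi_1$ at threshold and called for a perturbation analysis.
For Choptuik's solution such an analysis was done numerically
in~\cite{mg}. I know of no earlier rigorous result on the nonspherical modes
of any $\chi_n$ with $n\ge1$.

\begin{theorem}
Let $n\ge1$, and consider the modes of $\chi_n$ with $\Re\lambda\ge0$.
\begin{enumerate}
\item[(a)] There are none with $\ell\ge2$, of either parity.
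\item[(b)] The odd modes with $\ell=1$ are spanned by three rotations.
\item[(c)] The even modes with $\ell=1$ and $\Re\lambda\ge1$ are the
translations. Those with $\lambda=0$ are spanned by the boosts and the other
three rotations.
\item[(d)] There is an $n_0$ such that for $n\ge n_0$ there are no other even
modes with $\ell=1$.
\end{enumerate}
\end{theorem}

Three consequences follow. First, by Bizo\'n's count, $\chi_n$ has exactly $n$
modes with $\Re\lambda>1$ when no symmetry is assumed. The fastest mode of
the critical solution is thus the known spherical one.

Second, even dipoles are incompatible with the single discrete symmetry
\[
\Phi(t,-x)={\rm diag}(-1,-1,-1,1)\,\Phi(t,x).
\]
Among perturbations with this symmetry, every growing mode of every $\chi_n$
is spherical. Third, for $n\ge n_0$ no symmetry is needed: every growing or
neutral nonspherical mode is a symmetry mode.

The proof also covers every nonspherical sector of the truncated
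Eq.~(\ref{eq:trunc}), for all $n\ge1$. There no nonspherical mode grows, and
the only neutral ones are three dipoles with $\lambda=0$. In that model I ask
$V$ to be bounded at the origin and smooth elsewhere.

\subsection{The Space of Perturbations}

Throughout I abbreviate
\begin{equation}
s=\sin\chi,\quad c=\cos\chi,\quad P=y^2-1,\quad w=\frac{y-1}{y+1},\quad
p=-\sqrt P\,\chi' .
\end{equation}
Note that $Pw'=2w$ and $p^2=r^2\partial^\mu\chi\,\partial_\mu\chi$.

The linearized equation comes from the quadratic Lagrangian
\[
D^\mu\phi\cdot D_\mu\phi-(\partial^\mu\Phi\cdot\partial_\mu\Phi)|\phi|^2
+(\phi\cdot\partial^\mu\Phi)(\phi\cdot\partial_\mu\Phi),
\]
where $D$ is the derivative projected onto $S^3$. Let $e=(c\,\omega,-s)$, let
$Y$ be a normalized spherical harmonic, and set $\Lambda=\ell(\ell+1)$. Every
tangent field expands in terms of the form
\[
\phi=a_1Ye+\Lambda^{-1/2}\big(a_2\nabla Y+a_3\,\omega\times\nabla Y,\;0\big),
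\]
with $\nabla$ the derivative on the unit two-sphere. The pair $(a_1,a_2)$ is
the even part and $a_3$ is the odd part.

This frame is parallel in $t$ and $r$. For $X,Z$ tangent to the two-sphere,
$D_Xe=cX$ and $D_XZ=\nabla_XZ-c(X\cdot Z)e$. After integration over angles,
$r^2$ times the angular part of $|D\phi|^2$ is therefore
\[
(\Lambda+2c^2)a_1^2-4\sqrt\Lambda\,c\,a_1a_2+(\Lambda-1+c^2)(a_2^2+a_3^2).
\]
The other two terms add $-2s^2a_1^2-(p^2+s^2)(a_2^2+a_3^2)$. Hence $\psi=ra$
obeys $\psi_{tt}-\psi_{rr}+M\psi/r^2=0$, where for even parity
\begin{equation}
M=\mu+\widetilde M,\qquad \mu=\Lambda-2,\qquad
\widetilde M=\begin{pmatrix}4c^2&-2\sqrt\Lambda\,c\\
-2\sqrt\Lambda\,c&2c^2-p^2\end{pmatrix}.
\label{eq:M}
\end{equation}
For odd parity $M$ is replaced by the entry $M_{22}$. For
Eq.~(\ref{eq:trunc}) it is replaced by $M_{11}$.

Write a mode as $\psi=(|t|+r)^{1-\lambda}h(y)$. The eigenvalue then enters
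linearly:
\begin{equation}
Lh\equiv-(Ph')'+Mh=2(\lambda-1)h' .
\label{eq:mode}
\end{equation}
The function $h$ is smooth in $z\in[0,1]$, and at the cone
\begin{equation}
2\lambda h'(1)=\mu\,h(1).
\label{eq:cone}
\end{equation}
For the even dipole, $h=O(y^{-1})$ and $h'=O(y^{-2})$ at infinity. The value
$V(0)$ contributes to no other sector, so in all others $h=O(y^{-2})$ and
$h'=O(y^{-3})$. The faster rates also hold for Eq.~(\ref{eq:trunc}), whose
bounded solutions behave as $V\sim z^\sigma$ with
$\sigma(\sigma+1)=\Lambda+2$.

Set $\lambda=1-\alpha+i\beta$, so that $\Re\lambda\ge0$ means $\alpha\le1$.
I need three identities of standard multiplier type. Multiplying
Eq.~(\ref{eq:mode}) by $\bar h$ and integrating gives
\begin{equation}
A[h]\equiv\int_1^\infty\!\big(P|h'|^2+\bar h\cdot Mh\big)dy
=2(\lambda-1)\int_1^\infty\!\bar h\cdot h'\,dy .
\end{equation}
Thus $A[h]=0$ if $\lambda=1$, and otherwise
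\begin{equation}
A[h]\;\Re\frac1{\lambda-1}=-|h(1)|^2 .
\label{eq:I1}
\end{equation}
Multiplying by $m\bar h'$, with a real weight $m(y)$, gives
\begin{equation}
(mP|h'|^2)'=-W|h'|^2+2m\Re(\bar h'\cdot Mh),\qquad W=2m(y-2\alpha)-m'P .
\label{eq:I2}
\end{equation}
Finally, the flux $J=P\Im(\bar h\cdot h')$ obeys
\begin{equation}
(w^{-\alpha}J)'=-\beta\,w^{-\alpha}(|h|^2)' .
\label{eq:I3}
\end{equation}

\subsection{The Shape of the Excited Solutions}

A few bounds, uniform in $n\ge1$, take the place of a closed form. Following
\cite{bizon}, consider
\begin{equation}
E=p^2+2c^2,\qquad E'=2y\chi'^2 .
\end{equation}
It increases from $0$ to $2$, which forces $0<\chi<\pi$. Define also
\[
C=y/\sqrt P,\qquad q=p/s,\qquad Q=Cq=-y\chi'/s .
\]
With a dot for $-\sqrt P\,d/dy$, Eq.~(\ref{eq:ode}) gives
\begin{equation}
\dot q=2c-Cq-cq^2,\quad \dot c=-s^2q,\quad
yQ'=Q+cQ^2-2cC^2,\quad yc'=s^2Q .
\label{eq:qQ}
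\end{equation}

Let $y_*$ be the largest zero of $c$, and call $y\ge y_*$ the {\em core}.
There $\chi$ is convex and tends to zero, so $p>0$. Also $c,q,Q\to1$ at
infinity. I claim that in the core
\begin{equation}
Q\ge c,\qquad q\le q_0(c)\equiv\frac{2+3c}{3+2c}\le1 .
\label{eq:barrier}
\end{equation}
Wherever $Q<c$ we have $y(Q-c)'=c^2Q+cQ^2-2cC^2<0$, which would prevent
$Q-c\to0$. For the second bound, the dot derivative of $q-q_0(c)$ is at most
\[
F(q)=2c-q-cq^2+\frac{5s^2q}{(3+2c)^2}.
\]
This function decreases in $q\ge0$, and
$(3+2c)^3F(q_0)=-2s^2(1-c)(4+c)\le0$. A positive value of $q-q_0$ would
therefore increase with $y$, which is again impossible.

In particular $E(y_*)\le4/9$. Next I estimate the change of $E$ over one swing,
as in Lemma~5 of~\cite{bizon}. Let $y_m$ be the largest zero of $\chi'$, and
let $c_m=|c(y_m)|$. On $[y_m,y_*]$ we have $E'\ge2p|c'|$ and
$p^2\ge2(c_m^2-c^2)$. Hence
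\[
\frac49\ge2c_m^2+2\int_0^{c_m}\!\sqrt{2(c_m^2-c^2)}\,dc
=\Big(2+\frac{\pi}{\sqrt2}\Big)c_m^2 ,
\]
and $c_m<0.325<\sin\frac13$. Since $E$ is monotone,
\begin{equation}
p^2+2c^2\le\tfrac49,\qquad |\chi-\tfrac\pi2|<\tfrac13
\qquad\text{on }[1,y_*].
\label{eq:outer}
\end{equation}

Now consider the region near the cone. Since $(E/P)'=-4yc^2/P^2$, we have
$|\chi'|\le b\equiv|\chi'(1)|$, and so $b>0$. Let $\delta=\pm(\chi-\pi/2)$,
with the sign that makes $\delta'(1)=b$. Then $P\delta''=-\sin2\delta$. Call the
interval from $y=1$ to the next zero of $\delta$ the {\em first lobe}. The
function
\[
\delta_0=\frac{(y-1)(7-y)}{3(y+1)}
\quad\text{obeys}\quad
-\frac{P\delta_0''}{\delta_0}=\frac{32}{(y+1)(7-y)}\ge2
\quad\text{on }(1,7).
\]
By Sturm comparison, $\delta/\delta_0$ increases from $b$ on $(1,7)$. Since
$\delta_0(3)=2/3$, this gives
\begin{equation}
y_*\ge7,\qquad b\le\tfrac32\delta(3)<\tfrac12,\qquad
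P\delta'\ge\Big(2-\frac P{7-y}\Big)\delta\quad\text{on }[1,7).
\label{eq:lower}
\end{equation}
On the first lobe $\delta\le\min(\frac{y-1}2,\frac13)$, so
$\delta^2\le\frac32w$ and $\sin2\delta\ge(2-2w)\delta$. Since
$-Pw''=(2-2w)w$, the ratio $\delta/w$ decreases. Therefore
\begin{equation}
\delta\le2bw\le w,\qquad P\delta'\le2\delta\qquad\text{on the first lobe}.
\label{eq:upper}
\end{equation}
Because $w\ge\frac13$ for $y\ge2$, we have $|c|\le w$ on all of $[1,y_*]$.

Knowing that $y_*\ge7$, we can add three bounds in the core:
\begin{equation}
Q\le0.7+0.6c,\qquad p^2\le0.71,\qquad C^2-1\le s^2/35 .
\label{eq:core}
\end{equation}
The first follows from $q_0\le\frac23+\frac59c$ and $C^2\le\frac{49}{48}$. For
the second, $s^2q_0^2$ is at most $(16/19)^2$, $0.84\,(19/21)^2$ and $0.64$ for
$c$ in $[0,0.4]$, $[0.4,0.6]$ and $[0.6,1]$ respectively. For the third,
integrating $\dot s/s=cq\le1$ gives $s\ge(7+\sqrt{48})/(2y)>6/y$.

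\section{Multipoles and Dipoles}
\label{sec:proof}

\subsection{Higher Multipoles: A Monotone Matrix}

Let $\ell\ge2$, so that $\mu\ge4$. The argument rests on the matrix
\begin{equation}
\Pi=\frac{(y+1)^2M-4\mu}{w}
=\mu(y+1)(y+3)+\frac{(y+1)^3}{y-1}\,\widetilde M .
\end{equation}
I show below that
\begin{equation}
\Pi(1)>0,\qquad \Pi'\ge0\ \text{ for }y>1,\qquad \Pi'>0\ \text{ for }y\ge4 .
\label{eq:mono}
\end{equation}
Diagonal entries inherit these properties, so odd parity and
Eq.~(\ref{eq:trunc}) are covered as well. Note that (\ref{eq:mono}) implies
$M>0$.

Granting (\ref{eq:mono}), part (a) takes three steps. If $\Re\lambda>1$, then
$A[h]>0$ contradicts Eq.~(\ref{eq:I1}).

If $\lambda$ is real and nonnegative, then
\[
P(|h|^2)''+2(y+\lambda-1)(|h|^2)'=2P|h'|^2+2\bar h\cdot Mh .
\]
So $|h|^2$ has no positive interior maximum. It has none at $y=1$ either,
where $\lambda(|h|^2)'=\mu|h|^2$ by Eq.~(\ref{eq:cone}). As $h\to0$ at
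infinity, $h$ vanishes.

There remains the case $\beta\ne0$ with $0\le\alpha\le1$. Choose
$m=(y+1)^2w^{-\alpha}$, for which $W=2(1-\alpha)m$. The matrix
$\Pi_\alpha=mM-4\mu w^{-\alpha}=w^{1-\alpha}\Pi$ is nondecreasing. Define
\begin{equation}
{\cal H}=mP|h'|^2-\bar h\cdot\Pi_\alpha h+\frac{4\mu}{\beta}\,w^{-\alpha}J .
\end{equation}
The flux term is there to cancel the part of $mM$ that is singular at the cone.
Equations~(\ref{eq:I2}) and (\ref{eq:I3}) give
\[
{\cal H}'=-2(1-\alpha)m|h'|^2-\bar h\cdot\Pi_\alpha'h .
\]
Since ${\cal H}(\infty)=0$, a mode would have ${\cal H}(1)>0$. But for
$\alpha<1$ every term of $\cal H$ vanishes at $y=1$. For $\alpha=1$,
Eq.~(\ref{eq:cone}) reads $h'(1)=\mu h(1)/(2i\beta)$, and so
\[
{\cal H}(1)=-\frac{4\mu^2}{\beta^2}|h(1)|^2-\bar h(1)\cdot\Pi(1)h(1)\le0 .
\]
In both cases we have a contradiction.

It remains to prove (\ref{eq:mono}). At the cone,
\[
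\Pi(1)/8=\mu+\widetilde M'(1)\ge\Lambda-2-2\sqrt\Lambda\,b-2b^2>0,
\]
because $b<\frac12$ and $\Lambda\ge6$. For the derivative, set
\[
K=2(y+2)w^2,\qquad u=Pc',\qquad \Xi=2(y-2)c+u .
\]
Using $2c^2-p^2=4c^2-E$, one finds
\begin{equation}
w^2\Pi'=\begin{pmatrix}\mu K+4c\,\Xi+4cu&-2\sqrt\Lambda\,\Xi\\
-2\sqrt\Lambda\,\Xi&\mu K+2c\,\Xi+6cu-4(y-1)p^2\end{pmatrix}.
\end{equation}
If $|\Xi|\le2K$, this matrix is nondecreasing in $\Lambda\ge6$, and only
$\Lambda=6$ need be checked. The off-diagonal entry then has square
$6|\Xi|\cdot4|\Xi|$. So it suffices to show that $|\Xi|\le2K$ and that
\begin{align*}
S_1&=4K+4c\,\Xi+4cu-6|\Xi|,\\
S_2&=4K+2c\,\Xi+6cu-4(y-1)p^2-4|\Xi|
\end{align*}
are nonnegative, and positive for $y\ge4$. Both are unchanged under
$(c,u)\to(-c,-u)$, so for $y\le4$ I take $c=\sin\delta$. Note that
$(y-1)p^2=u^2/[s^2(y+1)]$, and that $s^2\ge\frac89$ outside the core.

{\em For $1\le y\le3$:} Here $P/(7-y)\le y-1$. Then (\ref{eq:lower}) and
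(\ref{eq:upper}) give $0\le(3-y)\delta\cos\delta\le u\le2c$. Moreover
$\delta\cos\delta\ge c(1-\delta^2/2)\ge c(1-\frac{y-1}{12})$. Therefore
\[
0\le\Xi\le2(y-1)c\le K .
\]
Since $c\le w\le\frac12$,
\[
(6-4c)\,\Xi\le2(y-1)(6-4w)w\le2(y-1)(6-2w)w=4K .
\]
This gives $S_1\ge0$. It also gives $S_2\ge0$, because $4-2c\le6-4c$ and
$4(y-1)p^2\le\frac94u^2\le\frac92cu$.

{\em For $3\le y\le4$:} The same bounds give $-3c\le u\le2c$. Hence
$-c\le\Xi\le2(y-1)c$, with $c\le\frac13$. Also $4K\ge5(y-1)$, so
$|\Xi|\le2K$, and $4(y-1)p^2\le\frac98$. Therefore
\[
S_1\ge(y-1)-\tfrac{16}9>0,\qquad
S_2\ge\tfrac73(y-1)-\tfrac{20}9-\tfrac98>0 .
\]

For $y\ge4$, put $v=yc'=s^2Q$ and $k=2y(y-2)/P$. The function $k$ increases
from $\frac{16}{15}$, and
\[
\frac{y\,\Xi}P=kc+v,\qquad \frac{yK}P=k+\frac{8y}{(y+1)^3(y-1)}>k .
\]
By (\ref{eq:barrier}) and (\ref{eq:outer}), $|q|\le1$ everywhere. So
$|v|\le C\le k$ and $|\Xi|\le2K$. Choose the overall sign so that $\Xi\ge0$.
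Then $yS_i/P\ge R_i$, where
\begin{align*}
R_1&=k(4-6c+4c^2)-(6-8c)v,\\
R_2&=k(4-4c+2c^2-p^2)-(4-8c)v-2C^2p^2 .
\end{align*}

{\em For $4\le y\le y_*$:} We have $|c|\le\frac13$, $p^2\le\frac49-2c^2$,
$C^2\le\frac{16}{15}\le k$ and $|v|\le C|p|\le0.69$. Substituting,
\[
R_1\ge0.12-0.88|c|+4.2c^2>0,\qquad R_2\ge0.08-1.26|c|+8.5c^2>0 .
\]

{\em For $y\ge y_*$:} Here $c\ge0$ and $k>1.45$. By (\ref{eq:core}), each of
$v$, $p$ and $Cp$ lies between $0$ and $0.7+0.6c$. It follows that
\begin{align*}
R_1&\ge1.6-6.7c+10.6c^2>0\qquad(c\le\tfrac34),\\
R_2&\ge1.3-5.5c+6.4c^2>0\qquad\ \,(c\le\tfrac12).
\end{align*}
For $c\ge\frac34$, the $v$ term in $R_1$ is nonnegative, so $R_1>0$. For
$c\ge\frac12$ we have $p^2\le s^2\le\frac34$, so
$R_2\ge1.45\cdot\frac54-\frac{49}{32}>0$.

This proves (\ref{eq:mono}), and with it part (a).

\subsection{One Field: The Odd Dipole}

For $\ell=1$ we have $\mu=0$, and the value $\lambda=0$ is special. In either
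parity, $H=(y+1)h$ is smooth in $z$ and obeys
\begin{equation}
H''-\frac MP\,H=-\frac{2\lambda h'}{y-1}.
\label{eq:H}
\end{equation}
At $\lambda=0$ the Wronskian of two solutions is constant. It vanishes for any
two modes, as one sees by letting $y\to\infty$. The modes therefore fill at most
half of the solution space. For each harmonic this allows one odd mode and two
even ones. They are
\begin{equation}
H=s,\qquad H_r=(1,\sqrt2\,c),\qquad H_b=(-P\chi',\sqrt2\,ys),
\label{eq:zero}
\end{equation}
namely two kinds of rotation and a boost. For Eq.~(\ref{eq:trunc}) the
coefficient $4c^2/P$ is smooth at the cone. The solution bounded at the center
is then a mode, which gives the three neutral dipoles mentioned earlier.

From now on $\lambda\ne0$, so $h'(1)=0$ by Eq.~(\ref{eq:cone}). Write the
scalar potential as $M=jE-2p^2$. Here $j=1$ is the odd dipole and $j=2$ is the
dipole of Eq.~(\ref{eq:trunc}).

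Let $y_1$ be the first zero of $\delta'$. It lies in the first lobe, and
$y_1\ge3$ by (\ref{eq:lower}). Set
\[
N=1/w(y_1)\in(1,2],\qquad m=\max(1/w,N),\qquad \eta=jNE .
\]
The quantity ${\cal F}=mP|h'|^2-\eta|h|^2$ vanishes at $y=1$ and at infinity.
By Eq.~(\ref{eq:I2}),
\[
{\cal F}'=-W|h'|^2+2(mM-\eta)\Re(\bar hh')-\eta'|h|^2 .
\]
Hence $h=0$, provided $W>0$ and
\begin{equation}
(mM-\eta)^2\le W\eta' ,
\label{eq:disc}
\end{equation}
with strict inequality in the core.

For $y>y_1$ we have $W\ge2N(y-2)$ and $mM-\eta=-2Np^2$. It is enough that
$p^2<y(y-2)/P$. On $[3,4]$ this holds because $Pp^2=u^2/s^2\le\frac98<3$. On
$[4,y_*]$ it holds because $\frac49<\frac8{15}$, and in the core because
$0.71<\frac{35}{48}$.

For $y<y_1$ we have $W\ge2(y+1)$, so
$\sqrt{W\eta'}\ge2\sqrt{jy(y+1)}\,\delta'$. Now
\[
mM-\eta=\frac{2jc^2}w\,(1-Nw)-\frac{p^2}w\,(2-j+jNw)
\]
is a difference of two nonnegative terms, and it suffices to bound each. Since
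$\delta$ increases up to $y_1$,
\[
\delta'(y)=\int_y^{y_1}\frac{\sin2\delta}{P}\ge s|c|\ln\frac1{Nw}
\ge s|c|(1-Nw).
\]
With $|c|\le w$, the first term is at most $2j\delta'/s$. This is small enough,
because $j/s^2\le2/(1-w^2)\le y+1$.

For the second term, (\ref{eq:upper}) gives $p^2/w\le2\delta'$. The remaining
factor is $1+Nw\le y$ for $j=1$ and $2Nw\le2$ for $j=2$. In both cases it is at
most $\sqrt{jy(y+1)}$.

This proves (\ref{eq:disc}), and so part (b). It also completes the proof of
the statement about Eq.~(\ref{eq:trunc}).

\subsection{Two Fields: The Even Dipole}

Here $M$ is the full matrix (\ref{eq:M}) with $\Lambda=2$. The translation mode
is
\[
T=(-y\chi',\sqrt2\,s)=s\,(Q,\sqrt2),\qquad LT=0 .
\]
Both $\chi'$ and the coupling $c$ change sign, so the usual argument from a
nodeless solution does not apply. I show instead that $A[h]$ is a sum of
squares, using Jacobi's substitution twice.

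Let $\theta=\arctan(Q/\sqrt2)$, and let $\nu=(\cos\theta,-\sin\theta)$ be the
unit normal to $T$. Decompose $h=gT+f\nu$, and define
\[
L_\perp f=-(Pf')'+Uf,\qquad U=\nu\cdot M\nu-3P\theta'^2 .
\]
From $LT=0$ and $\nu\cdot T'=|T|\theta'$ one obtains
\begin{align}
A[h]&=\int_1^\infty\!\Big(P\big||T|g'-2\theta'f\big|^2+P|f'|^2+U|f|^2\Big)dy,
\label{eq:squares}\\
L_\perp f&=\nu\cdot Lh+\frac{2\theta'\,\Omega}{|T|},\qquad
\Omega=P(T\cdot h'-T'\cdot h).
\label{eq:perp}
\end{align}
The boundary terms in (\ref{eq:squares}) vanish because $P(1)=0$, while
$g=O(1)$ and $f,T=O(1/y)$ at infinity.

A positive supersolution of $L_\perp$ comes from the rotation mode. Apply
Eq.~(\ref{eq:perp}) to $h_*=H_r/y$. Using $PH_r''=MH_r$ and (\ref{eq:qQ}),
\[
f_*=\frac{\sqrt2\,(1-cQ)}{y\sqrt{2+Q^2}},\qquad
Lh_*=\frac2{y^3}\big(1,\sqrt2\,(c-s^2Q)\big),\qquad
\Omega=\frac{2sc}{y^2}.
\]
With $\theta'=\sqrt2\,Q'/(2+Q^2)$, this gives
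\begin{equation}
L_\perp f_*=\frac{2\sqrt2}{y^3(2+Q^2)^{3/2}}
\Big[2+Q^2(3-cQ)+s^2Q^4-4c^2C^2\Big].
\end{equation}
Outside the core, $c^2C^2\le|c|\,wC^2<\frac13$. In the core,
$c^2C^2\le c^2+s^2/35<1$ and $Q\ge c$. As $|q|\le1$, we have $|cQ|<1$
everywhere, and so $f_*>0$. The bracket is at least $2+2Q^2-4c^2C^2$, which is
positive in both regions.

Now $f_*$ is smooth in $z$. It vanishes only to finite order at $z=0$, since
$1-cQ\ge(1-c^2C^2)/2\ge\frac{17}{35}s^2$ in the core. Hence
$f_*'/f_*=O(1/y)$, and a second integration by parts has no boundary terms:
\[
\int_1^\infty\!\big(P|f'|^2+U|f|^2\big)dy=\int_1^\infty\!
\Big(Pf_*^2\big|(f/f_*)'\big|^2+\frac{L_\perp f_*}{f_*}|f|^2\Big)dy .
\]
So $A[h]\ge0$, with equality only for multiples of $T$. This settles
$\lambda=1$.

For any other $\lambda$ with $\Re\lambda\ge1$, Eq.~(\ref{eq:I1}) now forces
$h(1)=0$. Equation~(\ref{eq:mode}) can be written as
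$(w^{\lambda-1}Ph')'=w^{\lambda-1}Mh$. Integrating from the cone, where
$h'(1)=0$, gives for every $\lambda\neq0$ with $\Re\lambda\ge0$
\begin{equation}
|h'(y)|\le\frac1{(y+1)^2}\int_1^y\frac{|M|}{w}\,|h|\,d\xi .
\label{eq:volterra}
\end{equation}
Since $|M|/w$ is bounded, $h(1)=0$ implies $h=0$. Together with
(\ref{eq:zero}), this proves part (c).

\subsection{Many Crossings: The Remaining Growth Rates}

Suppose an even dipole mode has $0\le\Re\lambda<1$ and $\lambda\ne0$. By
(\ref{eq:volterra}) we may normalize it so that $|h(1)|=1$. Consider
\begin{equation}
I=\int_1^\infty\frac{(1+|h|)\,|h'|}{y-1}\,dy .
\end{equation}
I show that $I$ is bounded below, and that it tends to zero as $n\to\infty$. The
constants implied by $\lesssim$ do not depend on $n$ or $\lambda$.

For the lower bound, first let $\beta\neq0$. Integrating Eq.~(\ref{eq:I3})
gives $\int w^{-\alpha}(|h|^2)'dy=0$. Since $0\le w^{-\alpha}-1\le2/(y-1)$,
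\[
1=\int_1^\infty(w^{-\alpha}-1)(|h|^2)'\,dy\le4I .
\]

For real $\lambda$ I use the symmetry modes. Let $G$ be $H_r$ or $H_b$.
Integrating the derivative of the Wronskian of $G$ and $H$, by
Eq.~(\ref{eq:H}), gives
\begin{equation}
(G-2G')(1)\cdot h(1)=2\lambda\int_1^\infty\frac{G\cdot h'}{y-1}\,dy .
\label{eq:wr}
\end{equation}
The two vectors $(G-2G')(1)$ are $(1,2\sqrt2\chi'(1))$ and
$\sqrt2\,(2\sqrt2\chi'(1),-1)$. They are orthogonal and have length at least
one. On the right, $H_r$ is bounded independently of $n$. So is
\[
H_b-(y-1)T=\big(-(y-1)\chi',\sqrt2\,s\big).
\]
The subtracted term contributes nothing to (\ref{eq:wr}), because
$2(\lambda-1)\int T\cdot h'\,dy=\int LT\cdot h\,dy=0$. Hence $1\lesssim I$ in
this case too.

For the upper bound, let $y_0$ be the point of the core where
$\chi=\frac\pi2-\frac13$. The crossings of $\pi/2$ lie in $[7,y_0]$, where
$2/P<1$. By Sturm comparison they are at least $\pi$ apart, so
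$y_0\to\infty$ with $n$.

On $[3,y_0]$ put $d=\chi-\pi/2$, so that $|d|\le\frac13$ and $C\le1.07$. The
function $B=E+pd$ lies between $\frac12(p^2+d^2)$ and $3(p^2+d^2)$, and
\[
\dot B=-(2C-1)p^2-d\sin2d-Cpd\le-\tfrac12(p^2+d^2)\le-\tfrac16B .
\]
Thus $|c|+|p|\lesssim(y/y_0)^{1/12}$ there. Then $b\lesssim y_0^{-1/12}$ by
(\ref{eq:lower}), and (\ref{eq:upper}) and $p^2\le b^2P$ control $[1,3]$.

For $y\ge y_0$ we have $-ys'/s=cQ\ge\sin^2\frac13>\frac1{10}$. Also
$|M-M_\infty|\lesssim s^2$, where $M_\infty=M(\infty)$ has eigenvalues $0$ and
$6$. Altogether,
\begin{equation}
|M|\lesssim w\,(y/y_0)^{1/12}\quad(y\ge1),\qquad
|M-M_\infty|\lesssim(y_0/y)^{1/5}\quad(y\ge y_0).
\label{eq:decay}
\end{equation}

Let $y_2=Ry_0$, with $R\ge1$ to be fixed. From (\ref{eq:volterra}),
(\ref{eq:decay}) and Gronwall's inequality,
\begin{equation}
|h|\le K_R,\qquad |h'|\le K_R\,\frac{y-1}{y^2}\Big(\frac y{y_0}\Big)^{1/12}
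\qquad\text{on }[1,y_2],
\label{eq:gron}
\end{equation}
where $K_R$ denotes constants depending only on $R$.

Beyond $y_2$, set $D^2=\int_{y_2}^\infty y|h'|^2dy$, which is finite. Then
$|h|\le K_R+D\sqrt{\ln(y/y_2)}$. Integrate Eq.~(\ref{eq:I2}) with $m=1$, for
which $W\ge y$. The result is
\[
D^2\le\Big[P|h'|^2-\bar h\cdot M_\infty h\Big]_{y=y_2}
+2\int_{y_2}^\infty|M-M_\infty|\,|h|\,|h'|\,dy .
\]
Since $M_\infty\ge0$, the bracket is at most $K_R$. By Cauchy--Schwarz and
(\ref{eq:decay}), the integral is $\lesssim R^{-1/5}D(K_R+D)$. Fixing $R$ large
enough gives $D\lesssim1$.

By (\ref{eq:gron}), the interval $[1,y_2]$ contributes $\lesssim y_0^{-1/12}$ to
$I$. By Cauchy--Schwarz, the rest contributes $\lesssim1/y_2$. So
$I\lesssim y_0^{-1/12}$, which contradicts $1\lesssim I$ for large $n$. This
proves part (d).

\section{Questions For the Future}

\subsection{The Future: The Last Dipole}

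For $n<n_0$, the theorem does not exclude an even dipole mode of the full model
with $0\le\Re\lambda<1$ and $\lambda\neq0$. I have not computed $n_0$, and the
estimates above do not reach $n=1$. Such a mode would grow more slowly than the
spherical one, and data symmetric under $x\to-x$ could not excite it. It would
still raise the codimension of $\chi_1$ among generic data. The question is now
reduced to the single $2\times2$ system (\ref{eq:mode}) with $\Lambda=2$.

\subsection{Questions}

The results here concern nonspherical linear modes. I have not reexamined the
spherical sector, and I make no claim about nonlinear stability. It is natural
to ask whether the nonlinear theory of~\cite{dm} can be carried over to profiles
known only through bounds. A harder problem is to prove that the two sides of
the stable manifold of $\chi_1$ lead to dispersal and to collapse, as the
evolutions indicate.

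\begin{thebibliography}{99}
\bibitem{choptuik} M.W.~Choptuik, Phys. Rev. Lett. {\bf 70}, 9 (1993).
\bibitem{lhi} S.L.~Liebling, E.W.~Hirschmann and J.~Isenberg, {\em Critical
phenomena in nonlinear sigma models}, J. Math. Phys. {\bf 41}, 5691 (2000),
arXiv:math-ph/9911020.
\bibitem{bct} P.~Bizo\'n, T.~Chmaj and Z.~Tabor, {\em Dispersion and collapse of
wave maps}, Nonlinearity {\bf 13}, 1411 (2000).
\bibitem{liebling} S.L.~Liebling, {\em Black hole critical phenomena without
black holes}, Pramana {\bf 55}, 497 (2000).
\bibitem{ab} S.~\AA minneborg and L.~Bergstr\"om, Phys. Lett. B {\bf 362}, 39
(1995).
\bibitem{bizon} P.~Bizo\'n, {\em Equivariant self-similar wave maps from
Minkowski spacetime into 3-sphere}, Commun. Math. Phys. {\bf 215}, 45 (2000),
arXiv:math-ph/9910026.
\bibitem{cdx} O.~Costin, R.~Donninger and X.~Xia, {\em A proof for the mode
stability of a self-similar wave map}, arXiv:1411.2947.
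\bibitem{wkd} M.~Weissenbacher, H.~Koch and R.~Donninger, {\em Mode stability of
blow-up for wave maps in the absence of symmetry}, arXiv:2503.02632.
\bibitem{dm} R.~Donninger and F.~Moscatelli, {\em Mode stability of self-similar
wave maps without symmetry in higher dimensions}, arXiv:2601.19515; {\em Blowup
stability of wave maps without symmetry}, arXiv:2601.19516.
\bibitem{da} R.~Donninger and P.C.~Aichelburg, {\em Spectral properties and
linear stability of self-similar wave maps}, arXiv:0710.3703.
\bibitem{liebling3d} S.L.~Liebling, {\em The singularity threshold of the
nonlinear sigma model using 3D adaptive mesh refinement}, arXiv:gr-qc/0202093.
\bibitem{mg} J.M.~Mart\'{\i}n-Garc\'{\i}a and C.~Gundlach, {\em All nonspherical
perturbations of the Choptuik spacetime decay}, arXiv:gr-qc/9809059.
\end{thebibliography}

\end{document}
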